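\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[american]{babel}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremdash*}{Theorem$^{\prime}$}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{problem*}{Problem}

\newcommand{\NU}[1]{\mathrm{V}(#1)}
\newcommand{\cen}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\lara}[1]{\langle{#1}\rangle}
\newcommand{\paug}[2]{\varepsilon_{#1}(#2)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Elementary abelian groups of units]
{On elementary abelian groups of units in integral group rings}
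\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S34, 16U60; Secondary 20C05, 20J06}
\keywords{integral group ring, torsion unit, subgroup isomorphism problem,
$p$-rank}

\begin{abstract}
For a finite $p$-solvable group $G$, it is shown that each elementary abelian
$p$-group of augmentation $1$ units in $\ZZ G$ is isomorphic to a subgroup
of $G$. Thus the subgroup isomorphism problem has a positive answer for
elementary abelian groups of any rank when $G$ is solvable. Non-abelian chief
factors of order divisible by $p$ may be allowed, provided that $G$ induces on
them groups with abelian Sylow $p$-subgroups (elementary abelian if $p=2$).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Zassenhaus conjectures predicted that for a finite group $G$, the finite
subgroups of $\NU{\ZZ G}$, the group of units of augmentation $1$ in $\ZZ G$,
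are copies of subgroups of $G$, obtained by conjugation in $\QQ G$. Weiss
\cite{Wei:88,Wei:91} confirmed this for nilpotent $G$. It fails for metabelian
groups, even for cyclic subgroups \cite{EiMa:18}. What remains is to find out
which features of $G$ are nevertheless shared by the finite subgroups of
$\NU{\ZZ G}$. Kimmerle put the question as follows (see the survey
\cite[\S\,2]{MaRi:19}).

\begin{problem*}
For which finite groups $U$ does an embedding of $U$ into $\NU{\ZZ G}$ force
the existence of an embedding of $U$ into $G$?
\end{problem*}

Cyclic $p$-groups have this property, by the theorem of Cohn and Livingstone
\cite{CoLi:65} that torsion units do not raise the exponent. The companion
question is whether they can raise the \emph{$p$-rank}, the largest rank of an
elementary abelian $p$-subgroup. That $p$-rank $1$ cannot be raised is due to
Kimmerle \cite{Ki:07} for $p=2$ and to Hertweck \cite{He:08a} for odd $p$.
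As far as we know, the next case, that of $C_p\times C_p\times C_p$, has been
open even for solvable $G$.

We treat all ranks at once, for a class of groups which contains the
$p$-solvable ones. Throughout, $p$ is a prime, $G$ is a finite group, and $S$
is a subring of $\QQ$ in which no prime divisor of $p|G|$ is invertible, such
as $\ZZ$ or its semilocalization at these primes. For a normal subgroup $N$ of
$G$, let $\NU{SG,N}$ be the kernel of $\NU{SG}\rightarrow\NU{SG/N}$. Call a
chief factor $Y$ of $G$ \emph{tame} if
\begin{itemize}
\item $Y$ is a $p$-group or a $p^{\prime}$-group, or
\item $Y$ is non-abelian and the Sylow $p$-subgroups of $G/\cen{G}{Y}$ are
abelian (elementary abelian if $p=2$).
\end{itemize}

\begin{theorem*}
Let $N$ be a normal subgroup of $G$ such that all chief factors of $G$ below
$N$ are tame. Then any finite elementary abelian $p$-subgroup of $\NU{SG,N}$
is isomorphic to a subgroup of $N$.

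In particular, if $G$ is $p$-solvable, then $\NU{\ZZ G}$ and $G$ have the same
$p$-rank.
\end{theorem*}

For solvable $G$ this holds for all primes, with no restriction on the Sylow
subgroups or the Fitting length. The statement is not a $p$-adic one: as
$\ZZ_2S_3\cong\ZZ_2C_2\times\mathrm{M}_2(\ZZ_2)$, the group $\NU{\ZZ_2S_3}$
contains an elementary abelian group of order $8$.

We do not construct an embedding of the given group of units. Instead, we use
that a subgroup $U$ of $\NU{SG}$ gives rise to a restriction map
$\HH^{*}(G,\FF_p)\rightarrow\HH^{*}(U,\FF_p)$, just as a subgroup of $G$ does.
Quillen's work \cite{Qu:71} then singles out one elementary abelian subgroup
of $G$, and we show that this subgroup is large enough in each chief factor.
The argument also extends the finiteness theorem of Evens and Venkov to groups
of units.

\begin{theoremdash*}
Let $N$ be a $p$-solvable normal subgroup of $G$ and $U$ a finite subgroup of
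$\NU{SG,N}$. Then $\HH^{*}(U,\FF_p)$ is a finitely generated module over
$\HH^{*}(G,\FF_p)$.
\end{theoremdash*}

This has a consequence for infinite groups.

\begin{corollary*}
If $\Gamma$ is a polycyclic group, then any finite elementary abelian subgroup
of $\NU{\ZZ\Gamma}$ is isomorphic to a subgroup of $\Gamma$.
\end{corollary*}

We have not been able to decide whether the theorem holds for all finite
groups. The proof shows that a failure can only be caused by a chief factor
which is not tame. The cohomological tools are collected in \S\,\ref{sec:gen},
the bimodule arguments in \S\,\ref{sec:bimod}, and the proofs are completed in
\S\,\ref{sec:proof}.

The closest earlier results known to us are the following. Besides the groups
already mentioned, $C_4\times C_2$ has the property asked for in the problem
\cite{Ma:17}. Within the class of solvable groups $G$, all cyclic groups have
it \cite{He:08b}. Finite $p$-subgroups of $\NU{\ZZ G}$ are rationally
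conjugate into $G$ when $G$ is nilpotent-by-nilpotent, or solvable with
abelian Sylow $p$-subgroups \cite{DoJu:96}; see \cite{KiMa:17} for further
cases. For nilpotent $N$, every finite subgroup of $\NU{\ZZ G,N}$ embeds in
$N$, by Weiss's work. This is pointed out in Hertweck's paper on Frobenius
groups \cite{He:12}, whose use of indecomposable summands of $p$-adic
bimodules was our starting point.

\section{Generalities about units and cohomology}\label{sec:gen}

Let $k$ be an algebraic closure of $\FF_p$. Modules are left modules unless
stated otherwise. For a finite group $H$, let $\HH^{\bullet}(H)$ be
$\HH^{*}(H,k)$ if $p=2$, and its even part if $p$ is odd. Let $\XX(H)$ be the
variety of $k$-algebra homomorphisms $\HH^{\bullet}(H)\rightarrow k$. Its
point $0$ is the homomorphism which vanishes in positive degrees. We use the
following facts (see \cite{Ev:61}, \cite{Qu:71}, or \cite[Chapters~4
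and~5]{Be:91}).

\begin{enumerate}
\item[(a)] The algebra $\HH^{\bullet}(H)$ is finitely generated, and
$\Ext^{*}_{kH}(X,k)$ is a finitely generated module over it for each finitely
generated $kH$-module $X$.
\item[(b)] If $E$ is an elementary abelian $p$-group, then $\XX(E)$ is
naturally the vector space $k\otimes E$, of dimension $\rk E$. Modulo
nilpotent elements, $\HH^{\bullet}(E)$ is the ring $k[\XX(E)]$ of polynomial
functions. The linear forms have cohomological degree $1$ if $p=2$, and $2$
otherwise.
\item[(c)] For $F\leq H$, restriction induces a finite morphism
$\rho_F\colon\XX(F)\rightarrow\XX(H)$. The variety $\XX(H)$ is the union of
the closed sets $\rho_F(\XX(F))$, with $F$ an elementary abelian $p$-subgroup.
\end{enumerate}

Recall that a morphism between these varieties which is induced by a graded
homomorphism is finite if and only if $0$ is the only point mapped to $0$. We
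view $E$ as the set of $\FF_p$-rational points of $\XX(E)$. For $x\in H$ with
$x^p=1$, we put $[x]=\rho_{\lara{x}}(x)$. Then $[x]=0$ only if $x=1$.

Now let $\alpha\colon U\rightarrow\NU{SG}$ be a homomorphism from a finite
group $U$. It induces a homomorphism of augmented algebras
$kU\rightarrow kG$. Restriction of scalars along this map is exact and
preserves the trivial module. Applying it to Yoneda extensions, we get a
homomorphism of graded algebras, and with it a morphism,
\[ \alpha^{*}\colon\Ext^{*}_{kG}(k,k)\rightarrow\Ext^{*}_{kU}(k,k),\qquad
\alpha_{*}\colon\XX(U)\rightarrow\XX(G). \]
These maps are compatible with composing $\alpha$, on either side, with maps
induced by group homomorphisms. If $\alpha$ is trivial, then $\alpha_{*}$ is
constant with value $0$. The definition of $\alpha^{*}$ also makes sense for
infinite $G$, and with $k$ replaced by any commutative $S$-algebra. We
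interpret Theorem$^{\prime}$ with $\alpha$ the inclusion.

\begin{lemma}\label{lem:free}
If $kG$ is free as a right $kU$-module, then $\alpha_{*}$ is finite.
\end{lemma}
\begin{proof}
Put $X=kG\otimes_{kU}k$. Since $kG\otimes_{kU}-$ is exact, we have the
Eckmann--Shapiro isomorphism $\Ext^{*}_{kG}(X,k)\cong\Ext^{*}_{kU}(k,k)$. It
is given by restriction of scalars, followed by pulling back along
$k\rightarrow X$. So it carries Yoneda multiplication by
$\zeta\in\HH^{\bullet}(G)$ to multiplication by $\alpha^{*}(\zeta)$. Now
use~(a).
\end{proof}

For non-abelian chief factors, the place of this lemma is taken by a variant
of the Chevalley--Warning argument.

\begin{lemma}\label{lem:CW}
Let the finite group $H$ have abelian Sylow $p$-subgroups, elementary abelian
if $p=2$. Let $E$ and $F$ be elementary abelian $p$-groups with $F\leq H$, and
let $f\colon\XX(E)\rightarrow\XX(H)$ be induced by a graded homomorphism.
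Suppose that the image of $f$ lies in $\rho_F(\XX(F))$, and that for each
$1\neq u\in E$ there is $x\in H$ of order $p$ with $f(u)=[x]$. Then
$\rk E\leq\rk F$.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $H$ containing $F$. Put $A=\Omega_1(P)$ and
$W=\mathrm{N}_H(P)/\cen{H}{P}$, a $p^{\prime}$-group. By Swan's theorem
\cite{Sw:60}, $\HH^{*}(H,k)=\HH^{*}(P,k)^{W}$. By the assumption on $P$,
restriction identifies $\HH^{\bullet}(P)$, modulo nilpotent elements, with
$k[\XX(A)]$. So $\HH^{\bullet}(H)$, modulo nilpotent elements, is
$B=k[\XX(A)]^{W}$, and the fibers of $\rho_A$ are the $W$-orbits. The morphism
$f$ is given by a homomorphism $\varphi\colon B\rightarrow k[\XX(E)]$ which
preserves the degrees of homogeneous polynomials.

Let $K$ be the quotient field of $k[\XX(E)]$. By hypothesis, $\varphi$ factors
through the image of $B$ in $k[\XX(F)]$, over which $k[\XX(F)]$ is integral.
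Hence $\varphi$ extends to a homomorphism $\psi$ from $k[\XX(F)]$ to an
algebraic closure of $K$. Let $K^{\prime}$ be the field generated over $K$ by
the image of $\psi$.

We check that $K^{\prime}/K$ is a Galois extension of degree prime to $p$. The
field $K^{\prime}$ is a quotient $T/\mathfrak{m}$ of
$T=K\otimes_{B}k[\XX(A)]$. The group $W$ acts on $T$, and $T^{W}=K$ since
$|W|$ is invertible. For the same reason, $T^{W}$ maps onto the fixed points
of $W$ in the product of the distinct quotients $T/w\mathfrak{m}$, $w\in W$.
So $K$ is the fixed field in $K^{\prime}$ of the stabilizer of $\mathfrak{m}$
in $W$, which proves the assertion.

Let $r=\rk F$, let $\ell_1,\dotsc,\ell_r$ be a basis of $\Hom(F,\FF_p)$, and
put
\[ \delta=\prod_{i=1}^{r}(1-\ell_i^{p-1}),\qquad
\tau=\sum_{\sigma\in\mathrm{Gal}(K^{\prime}/K)}\sigma\psi(\delta). \]
The image of $\psi$ lies in the integral closure $B^{\prime}$ of $k[\XX(E)]$
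in $K^{\prime}$. So $\tau$ is a polynomial function on $\XX(E)$. To bound its
degree, extend the valuation $-\deg$ from $K$ to $K^{\prime}$, and extend each
$\ell_i$ to a linear form on $\XX(A)$. Then $\sigma\psi(\ell_i)$ is a root of
the polynomial obtained by applying $\varphi$ to the coefficients of
$\prod_{w\in W}(Z-w\ell_i)$. In this monic polynomial, the coefficient of
$Z^{|W|-j}$ has degree at most $j$. Hence $\sigma\psi(\ell_i)$ has degree at
most $1$, and $\deg\tau\leq r(p-1)$.

Let $u\in E$, and extend evaluation at $u$ to a homomorphism
$B^{\prime}\rightarrow k$. Its composition with $\sigma\psi$ is a point
$v_{\sigma}\in\XX(F)$ with $\rho_F(v_{\sigma})=f(u)$. If $u=1$, then
$v_{\sigma}=0$. If $u\neq1$, then $v_{\sigma}$ is $W$-conjugate to a
non-trivial element of $A$, so it is a non-zero rational point of $\XX(F)$ and
$\delta(v_{\sigma})=0$. Consequently
\[ \sum_{u\in E}\tau(u)=[K^{\prime}:K]\neq0\quad\text{in }k. \]
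On the other hand, a monomial of degree less than $n(p-1)$ has sum zero over
$\FF_p^{\,n}$. Thus $(p-1)\rk E\leq\deg\tau\leq r(p-1)$.
\end{proof}

\section{Summands of certain bimodules}\label{sec:bimod}

For $m\in SG$ and $g\in G$, let $\paug{g}{m}$ be the sum of the coefficients
of $m$ at the conjugates of $g$. Let $U$ be a finite subgroup of $\NU{SG}$,
and $R$ an integral domain containing $S$. We consider $RG$ as a lattice for
$G\times U$, with $(g,u)m=gmu^{-1}$. Its character $\chi$ is given by
\begin{equation}\label{eq:char}
\chi(g,u)=|\cen{G}{g}|\,\paug{g^{-1}}{u^{-1}}.
\end{equation}

The next two lemmas are essentially known (see \cite{MRSW:87},
\cite{DoJu:96} and \cite[\S\,4]{He:06}). We include the short proofs, for our
ring $S$.

\begin{lemma}\label{lem:van}
Let $1\neq u\in\NU{SG}$ be a torsion unit. Then $\paug{1}{u}=0$. If $u$ has
prime order $r$, then $\paug{g}{u}=0$ for all $g\in G$ of order prime to $r$,
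and $u\notin\NU{SG,L}$ for each normal $r^{\prime}$-subgroup $L$ of $G$.
\end{lemma}
\begin{proof}
The trace $|G|\paug{1}{u}$ of $u$ in the regular representation is rational,
and a sum of $|G|$ roots of unity. So $\paug{1}{u}\in S\cap|G|^{-1}\ZZ=\ZZ$.
If this integer is not zero, the roots of unity are all equal. Then $u$ is a
scalar, and $u=1$.

Let $u$ have order $r$, and let $q\neq r$ be a prime dividing the order of
$g$. The lattice $\ZZ_qG$ for $G\times\lara{u}$ is free for the subgroup $G$,
whose index is prime to $q$. It is therefore projective, and its character
vanishes at the $q$-singular element $(g^{-1},u^{-1})$. So $\paug{g}{u}=0$ by
\eqref{eq:char}. Finally, the coefficients of $u$ at the elements of $L$ now
add up to $0$, whereas they add up to $1$ for a unit in $\NU{SG,L}$.
\end{proof}

We shall use Weiss's theorem \cite[Theorem~2]{Wei:88} in the following form.
Let $P$ be a finite $p$-group, $L$ a normal subgroup, and $M$ a
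$\ZZ_pP$-lattice. If $M$ is free for $L$, and $M^{L}$ is a permutation lattice
for $P/L$, then $M$ is a permutation lattice.

\begin{lemma}\label{lem:weiss}
Let $L$ be a normal $p$-subgroup of $G$, and $U$ a finite $p$-subgroup of
$\NU{SG,L}$. Then $\ZZ_pG$ is free as a right $\ZZ_pU$-module.
\end{lemma}
\begin{proof}
The lattice $M=\ZZ_pG$ for $L\times U$ is free for $L$, and $U$ acts trivially
on $M^{L}\cong\ZZ_pG/L$. By Weiss's theorem, $M$ has a basis which is permuted
by $U$. An element $u\neq1$ of $U$ fixes $\chi(1,u)$ members of this basis,
and $\chi(1,u)=0$ by Lemma~\ref{lem:van}.
\end{proof}

The last lemma holds for every finite group, and is needed only for
non-abelian chief factors. It is an algebraic form of Smith theory. The use of
a local endomorphism ring in its proof is modeled on Carlson's theorem that
the projective variety of an indecomposable module is connected \cite{Ca:84}.

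\begin{lemma}\label{lem:point}
Let $C=\lara{u}$ be a subgroup of order $p$ of $\NU{SG}$, with inclusion
$\alpha$. Then $\alpha_{*}(u)=[x]$ for some $x\in G$ of order $p$.
\end{lemma}
\begin{proof}
Let $\OO$ be the ring of Witt vectors of $k$. We evaluate a class
$\zeta\in\HH^{2m}(G,\OO)$, $m\geq1$, at a point of $\XX(G)$ by first reducing
it modulo $p$. Such classes separate the points. Indeed, the $p$th power of an
even class modulo $p^{j}$ lifts modulo $p^{j+1}$, since the connecting map is
a derivation. As $|G|$ annihilates $\HH^{>0}(G,\OO)$, it follows that each
homogeneous element of $\HH^{\bullet}(G)$ has a $p^{n}$th power, for some $n$,
which lifts to $\OO$. Let $t$ be the generator of $\HH^{2}(C,\OO)\cong k$ with
value $1$ at $u$. We inflate classes from $G$ and $C$ to $G\times C$ without
change of notation.

Write $M=\OO G=M_0\oplus\ldots\oplus M_s$ with indecomposable
$\OO(G\times C)$-lattices $M_i$, and let $\chi_i$ be the character of $M_i$.
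Each $M_i$ is projective for $G$. The augmentation
$\varepsilon\colon M\rightarrow\OO$ identifies the module of coinvariants
$M_G$ with the trivial module. So we can assume that $(M_0)_G\cong\OO$, and
that $(M_i)_G=0$ for $i>0$. Taking the trace of $u$ on these modules gives
\begin{equation}\label{eq:coinv}
\frac{1}{|G|}\sum_{g\in G}\chi_i(g,u)=
\begin{cases}1&\text{if }i=0,\\0&\text{if }i>0.\end{cases}
\end{equation}

The lattice $A_i=\End_{\OO}(M_i)$ is projective for $G$. Hence inflation is an
isomorphism from $\HH^{*}(C,A_i^{G})$ to $\HH^{*}(G\times C,A_i)$. By the
periodicity of the cohomology of $C$, we can choose for each
$\zeta\in\HH^{2m}(G,\OO)$ an element $a_i(\zeta)\in A_i^{G\times C}$ with
\begin{equation}\label{eq:a}
\zeta\cdot1=t^{m}\cdot a_i(\zeta)\quad\text{in }
\HH^{2m}(G\times C,A_i)=\Ext^{2m}_{\OO(G\times C)}(M_i,M_i).
\end{equation}
The ring $A_i^{G\times C}$ is local with residue field $k$. Let
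$\bar a_i(\zeta)\in k$ be the residue of $a_i(\zeta)$. We compute it in two
ways.

First, suppose that $\chi_i(g,u)\neq0$, and let $x$ be the $p$-part of $g$.
Then $M_i$ is not projective for $D=\lara{(x,u)}$. As $D$ is cyclic, $M_i$ is
not projective for its subgroup of order $p$ either. So this subgroup does not
lie in $G$, which means that $x^p=1$. On $D$, the class $\zeta$ restricts to
$ct^{m}$, where $c\in\OO$ has residue $\zeta([x])$. By \eqref{eq:a}, the
element $a_i(\zeta)-c$ is zero in the Tate cohomology ring
$\hat{\HH}^{0}(D,A_i)$. This ring is non-zero, so $a_i(\zeta)-c$ is not a
unit. We have shown:
\begin{equation}\label{eq:first}
\text{if }\chi_i(g,u)\neq0,\text{ then }x^p=1\text{ and }
\bar a_i(\zeta)=\zeta([x])\text{ for all }\zeta.
\end{equation}

Second, $\varepsilon\circ a_0(\zeta)=b\varepsilon$ on $M_0$, for some
$b\in\OO$ with residue $\bar a_0(\zeta)$. Since $\varepsilon$ vanishes on the
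other summands, \eqref{eq:a} gives
$\zeta\cdot\varepsilon=bt^{m}\cdot\varepsilon$ in
$\Ext^{2m}_{\OO(G\times C)}(M,\OO)$. The functor $\Psi=\Hom_{\OO G}(M,-)$ from
$\OO(G\times C)$-modules to $\OO C$-modules is exact, and so is its left
adjoint $M\otimes_{\OO}-$. Adjunction therefore yields an isomorphism
\[ \Ext^{*}_{\OO(G\times C)}(M,\OO)\cong\HH^{*}(C,\OO), \]
which maps $\xi\cdot\varepsilon$ to $\Psi(\xi)$ for
$\xi\in\HH^{*}(G\times C,\OO)$. On modules inflated from $G$, the functor
$\Psi$ is restriction along $\alpha$. On modules inflated from $C$, it is the
identity. Hence $\alpha^{*}(\zeta)=bt^{m}$, and so
\begin{equation}\label{eq:second}
\bar a_0(\zeta)=\zeta(\alpha_{*}(u))\text{ for all }\zeta.
\end{equation}

Let $I$ be the set of those $i$ for which $\chi_i(g,u)\neq0$ for some
$p$-regular $g$. For $i\in I$, all $\bar a_i(\zeta)$ vanish by
\eqref{eq:first}. By \eqref{eq:first} again, $\chi_i(g,u)=0$ for $i\in I$ and
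all $p$-singular $g$. Therefore
\[ \sum_{i\in I}\sum_{g\in G}\chi_i(g,u)
=\sum_{g\ p\text{-regular}}\chi(g,u)=0, \]
by \eqref{eq:char} and Lemma~\ref{lem:van}. In view of \eqref{eq:coinv}, this
shows that $0\notin I$. Again by \eqref{eq:coinv}, there is $g\in G$ with
$\chi_0(g,u)\neq0$, and $g$ must be $p$-singular. By \eqref{eq:first} and
\eqref{eq:second}, its $p$-part $x$ has order $p$ and satisfies
$[x]=\alpha_{*}(u)$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Let $E$ be a finite elementary abelian $p$-subgroup of $\NU{SG}$, and let
$f\colon\XX(E)\rightarrow\XX(G)$ be the morphism induced by the inclusion. For
the moment, nothing is assumed about $G$. The variety $\XX(E)$ is irreducible.
So by~(c) we can fix an elementary abelian $p$-subgroup $F$ of $G$ with
\[ f(\XX(E))\subseteq\rho_F(\XX(F)). \]
For a normal subgroup $L$ of $G$, put $E_L=E\cap\NU{SG,L}$ and $F_L=F\cap L$.
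If $K\leq L$ are normal subgroups, then $E_{L/K}=E_L/E_K$ is a subgroup of
$\NU{SG/K,L/K}$, and $F_{L/K}=F_L/F_K$ is a subgroup of $L/K$. The first
inclusion induces a morphism
\[ f_{L/K}\colon\XX(E_{L/K})\rightarrow\XX(G/K). \]

We begin by showing that the one group $F$ serves for all these sections.

\begin{claim}\label{cla1}
The image of $f_{L/K}$ is contained in the image of $\XX(F_{L/K})$ in
$\XX(G/K)$.
\end{claim}
\begin{proof}
Let $v\in\XX(E_L)$, and write $f(v)=\rho_F(w)$ with $w\in\XX(F)$. Since $E_L$
has trivial image in $\NU{SG/L}$, the point $f(v)$ maps to $0$ in $\XX(G/L)$.
The morphism $\XX(F/F_L)\rightarrow\XX(G/L)$ is finite, so $w$ maps to $0$ in
$\XX(F/F_L)$. By~(b), $w$ lies in $\XX(F_L)$. Now apply
$\XX(G)\rightarrow\XX(G/K)$, and note that
$\XX(E_L)\rightarrow\XX(E_{L/K})$ is surjective.
\end{proof}

\begin{claim}\label{cla2}
If $L/K$ is a $p$-group or a $p^{\prime}$-group, then $f_{L/K}$ is finite, and
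$\rk E_{L/K}\leq\rk F_{L/K}$.
\end{claim}
\begin{proof}
If $L/K$ is a $p^{\prime}$-group, then $E_{L/K}=1$ by Lemma~\ref{lem:van},
applied to $G/K$. If $L/K$ is a $p$-group, then $kG/K$ is a free right module
for $E_{L/K}$ by Lemma~\ref{lem:weiss}. So $f_{L/K}$ is finite by
Lemma~\ref{lem:free}, and its image has dimension $\rk E_{L/K}$. By
Claim~\ref{cla1}, this dimension is at most $\rk F_{L/K}$.
\end{proof}

\begin{claim}\label{cla3}
If $L/K$ is a non-abelian tame chief factor of $G$, then
$\rk E_{L/K}\leq\rk F_{L/K}$.
\end{claim}
\begin{proof}
By Claim~\ref{cla2}, we can assume that $p$ divides $|L/K|$. Put
$H=G/\cen{G}{L/K}$. As $L/K$ has trivial center, it embeds in $H$, and so does
$F_{L/K}$. Let $f^{\prime}$ be the composition of $f_{L/K}$ with
$\XX(G/K)\rightarrow\XX(H)$. By Claim~\ref{cla1}, the image of $f^{\prime}$
lies in the image of $\XX(F_{L/K})$.

Let $1\neq u\in E_{L/K}$. By Lemma~\ref{lem:point}, applied to $G/K$, we have
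$f_{L/K}(u)=[x]$ for some $x\in G/K$ of order $p$. This point maps to $0$ in
$\XX(G/L)$, so $x\in L/K$. Hence the image $\bar x$ of $x$ in $H$ has order
$p$, and $f^{\prime}(u)=[\bar x]$. Now Lemma~\ref{lem:CW} applies to
$f^{\prime}$.
\end{proof}

Suppose that $E\leq\NU{SG,N}$, and that $1=L_0<L_1<\ldots<L_d=N$ is part of a
chief series of $G$ with all $L_i/L_{i-1}$ tame. By Claims~\ref{cla2}
and~\ref{cla3},
\[ \rk E=\sum_{i=1}^{d}\rk E_{L_i/L_{i-1}}
\leq\sum_{i=1}^{d}\rk F_{L_i/L_{i-1}}=\rk(F\cap N). \]
So $E$ is isomorphic to a subgroup of $N$, and the theorem follows.

We turn to Theorem$^{\prime}$. Let $N$ be $p$-solvable, so that each
$L_i/L_{i-1}$ is a $p$-group or a $p^{\prime}$-group. Let $U$ be a finite
subgroup of $\NU{SG,N}$. We have to show that $\XX(U)\rightarrow\XX(G)$ maps
no non-zero point to $0$. By~(c), it suffices to do so when $U=E$ is an
elementary abelian $p$-group. Given $0\neq v\in\XX(E)$, choose $i$ minimal
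with $v\in\XX(E_{L_i})$. Then $v$ has non-zero image $\bar v$ in
$\XX(E_{L_i/L_{i-1}})$, and $f_{L_i/L_{i-1}}(\bar v)\neq0$ by
Claim~\ref{cla2}. This point is the image of $f(v)$ in $\XX(G/L_{i-1})$, so
$f(v)\neq0$. Thus $\HH^{*}(U,k)$ is finitely generated over $\HH^{*}(G,k)$,
and the same then holds with coefficients in $\FF_p$.

Finally, let $\Gamma$ be polycyclic, and let $E$ be a finite elementary
abelian $p$-subgroup of $\NU{\ZZ\Gamma}$. As $\Gamma$ is residually finite, it
has a finite quotient $G$ in which the finitely many elements occurring in the
supports of the members of $E$ remain distinct. Then $E$ embeds in
$\NU{\ZZ G}$, and $G$ is solvable. By Theorem$^{\prime}$, the ring
$\HH^{*}(E,\FF_p)$ is a finitely generated module over $\HH^{*}(G,\FF_p)$, and
hence over $\HH^{*}(\Gamma,\FF_p)$, through which the restriction map factors.
The group $\Gamma$ has a normal subgroup of finite index which is the
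fundamental group of a finite aspherical complex. For such groups, the Krull
dimension of $\HH^{*}(\Gamma,\FF_p)$ equals the $p$-rank
\cite[\S\,14]{Qu:71}. So the $p$-rank of $\Gamma$ is at least $\rk E$, which
proves the corollary.

\end{document}
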